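\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IF}{\mathbb F}
\newcommand{\gothH}{\mathfrak H}
\newcommand{\gothD}{\mathfrak D}
\newcommand{\Hbar}[1]{\bar\gothH^{(#1)}}
\newcommand{\HI}{\bar\gothH^{\mathrm I}}
\newcommand{\HII}{\bar\gothH^{\mathrm{II}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}

\title{Pinch points of stable Horikawa surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

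\begin{document}

\begin{abstract}
Rana and Rollenske proved that the closures of the two components of the
moduli space of Horikawa surfaces with $K_X^2=8\ell>8$ share a divisor of
semi-smooth surfaces, and that they do not cross normally there. We give a
short proof, in which the deformation theory of maps is replaced by the
computation of one sign at each pinch point. The signs also show that one of
the two closures is itself singular along the divisor.

The same local invariant yields their generically non-reduced components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Horikawa surface is a minimal surface of general type on the Noether line
$K_X^2=2p_g(X)-4$. By Horikawa's classification \cite{Hor}, the Gieseker
moduli space $\gothH_{2k}$ of those with $K_X^2=2k$ has two connected
components $\gothH^{\mathrm I}_{2k}$ and $\gothH^{\mathrm{II}}_{2k}$ when $8$
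divides $2k$, and is irreducible otherwise.

Rana and Rollenske \cite{RR} found that the two components meet in the moduli
space $\bar\gothH_{2k}$ of stable surfaces with the same Hilbert polynomial.
The purpose of this note is to give a short proof of their theorem. We write
$\HI_{2k}$ and $\HII_{2k}$ for the closures, with the reduced structure.

\begin{thmA}
Let $\ell>1$. The non-normal, semi-smooth double covers of $\IF_{2\ell+2}$ in
Example~\ref{exam: semi-smooth} form a locus
$\gothD\subset\HI_{8\ell}\cap\HII_{8\ell}$ which is a divisor in both
components. At a general point of $\gothD$, neither $\bar\gothH_{8\ell}$ nor
the reduced union $\HI_{8\ell}\cup\HII_{8\ell}$ is normal crossing. In fact
$\HI_{8\ell}$ is singular there.
\end{thmA}

The two halves are Proposition~\ref{prop: connection} and
Proposition~\ref{prop: singular}. The second half is slightly stronger than
what is shown in \cite{RR}, where the tangent space of the scheme
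$\bar\gothH_{8\ell}$ is computed: its excess dimension could a priori be due
to nilpotents.

Here is the argument in outline. A surface in $\gothD$ has an affine equation
\[ z^2=g(t)x^2+g_3(t)x^3+\dots+g_6(t)x^6, \]
with one pinch point for each of the $2\ell+2$ roots of $g$. Every
factorisation $g=pq$ into two factors of equal degree gives a deformation
into $\HI_{8\ell}$, with parameter $\lambda$. Modulo $\lambda^2$ and
$\lambda x^2$, it adds $\lambda x$ to the equation near the roots of $p$ and
$-\lambda x$ near the roots of $q$, whereas moving inside $\gothD$ adds no
such term. These vectors of signs span a space of dimension $2\ell+1$. At a
normal crossing there would be room for only two directions transverse to
$\gothD$.

The divisor $\gothD$ and the deformation attached to a factorisation are taken
from \cite[Section~3]{RR}, which builds on the scrollar deformations of
Coughlan and Pignatelli \cite{CP}. We simplify the proof in two places. The
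smaller change concerns the existence of this deformation, obtained in
\cite{RR} from the cohomology of the cotangent bundle of projective space
along a rational normal curve; B\'ezout's identity is enough. The main change
is to compare the deformations given by different factorisations. This makes
all of \cite[Section~5]{RR} unnecessary for Theorem~A: we use no cotangent
braid, no comparison between deformations of a surface and of its canonical
map, no obstruction map and no \v Cech cohomology.

The pinch points also account for the second theorem of \cite{RR}. It concerns
the loci $\Hbar{m}_{2k}$ of stable double covers of $\IF_m$, see
Definition~\ref{def: standard}.

\begin{thmB}
Let $k\geq5$. Then $\gothH_{2k}$ and the loci $\Hbar{m}_{2k}$ with
$\frac{k+4}2<m<k$ and $m\equiv k \bmod 2$ all lie in one connected component
of $\bar\gothH_{2k}$. Each of these $\Hbar{m}_{2k}$ is dense in a generically
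non-reduced irreducible component of dimension $5k+4m+19>\dim\gothH_{2k}$.
\end{thmB}

This is proved in Section~\ref{sect: non-classical}, on which Theorem~A does
not depend.

The role of the factorisations has a close precedent in the work of Stevens
on cones over hyperelliptic curves \cite{Ste}, see
Remark~\ref{rem: branches}. Local first-order deformations of non-normal
surfaces are studied systematically in \cite{Tzi,FFP}; we need only the
Tjurina algebra of a pinch point. For normal degenerations of Horikawa
surfaces see \cite{MNU,AEHK}. The question that motivated \cite{RR}, whether
the two kinds of surfaces with $K_X^2=16\ell$ are diffeomorphic, is answered
positively in the recent preprints \cite{AK,AAK}. No result of these papers is
used below.

\section{Standard surfaces and their moduli}

The ground field is $\IC$. We use the following general facts about a
Gorenstein stable surface $X$, see \cite{KSB,Kol}. The group $\Aut X$ is
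finite, and small deformations of $X$ are again Gorenstein and stable. The
germ of the coarse moduli space at $[X]$ is $\Def_X/\Aut X$, where $\Def_X$ is
the base of the universal deformation. Its tangent space $T^1_X$ is the space
of first-order deformations of $X$.

Fix $k\geq5$. Throughout, $m$ is an integer with $0\leq m<k$ and
$m\equiv k\bmod 2$, so that
\[ d=k+4-m \]
is even and at least $6$. Let $R_n$ be the space of forms of degree $n$ in
$t_0,t_1$, with $R_n=0$ for $n<0$. On the Hirzebruch surface $\IF_m$ we use
bihomogeneous coordinates with weights
\[ \begin{pmatrix} t_0&t_1&x&y\\ 1&1&-m&0\\ 0&0&1&1\end{pmatrix}. \]
The section $\sigma=\{x=0\}$ has $\sigma^2=-m$, and $\Gamma$ denotes a fibre.

\begin{defin}[\cite{RR}]\label{def: standard}
A \emph{standard surface of type $(m)$} is a double cover $f\colon X\to\IF_m$
with slc singularities given by
\begin{equation}\label{eq: standard}
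 z^2=F=\sum_{i=0}^6 g_i\,x^iy^{6-i},\qquad g_i\in R_{d+(i-2)m}.
\end{equation}
The locus of these surfaces in $\bar\gothH_{2k}$ is denoted by
$\Hbar{m}_{2k}$.
\end{defin}

The branch divisor lies in $|2L|$ for $L=3\sigma+(\frac d2+2m)\Gamma$. So $X$
is Gorenstein, and $K_X=f^*H$ for the very ample class
$H=K_{\IF_m}+L=\sigma+(\frac d2+m-2)\Gamma$. Thus $X$ is stable with
$K_X^2=2k$, and
\begin{equation}\label{eq: pushforward}
 H^i(X,nK_X)=H^i(\IF_m,nH)\oplus H^i(\IF_m,nH-L).
\end{equation}
For $n=1$ this shows that the canonical map of $X$ is $f$, followed by the
embedding of $\IF_m$ as a rational normal scroll in $\IP^{k+1}$. In particular
$p_g(X)=k+2$, and isomorphisms of standard surfaces descend to $\IF_m$. The
locus $\Hbar{m}_{2k}$ is irreducible, being the image of an open set in a
vector space.

\begin{exam}\label{exam: semi-smooth}
Let $g_0=g_1=0$ and write $g=g_2\in R_d$. Then $F=x^2F'$, where
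\[ F'=gy^4+g_3xy^3+\dots+g_6x^4 \]
varies in a linear system without base points. Assume that the curve
$B'=\{F'=0\}$ is smooth and that $g$ has $d$ distinct roots, as is the case
for general $F'$. Then $X$ is smooth away from $x=0$. Along $x=0$ it has
normal crossings, except for $d$ pinch points over the roots of $g$, where
$x$ and $F'$ are local coordinates on $\IF_m$. So $X$ is non-normal and
semi-smooth, hence slc. We write $\gothD^{(m)}\subset\Hbar{m}_{2k}$ for the
locus of these surfaces.
\end{exam}

\begin{lem}\label{lem: dimension}
For $m\geq1$ the locus $\gothD^{(m)}$ is irreducible of dimension $5k+4m+19$.
The only non-trivial automorphism of its general member is
$\iota\colon z\mapsto -z$.
\end{lem}

\begin{proof}
The curves $B'$ form an open set in a projective space of dimension
$5d+10m+4$. Isomorphism classes of surfaces are the orbits of $\Aut\IF_m$, a
group of dimension $m+5$. The stabilisers are finite, since their elements
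lift to $\Aut X$. So the dimension is $5d+9m-1=5k+4m+19$.

No non-trivial automorphism of $\IP^1$ permutes five or more general points.
An automorphism of $\IF_m$ that preserves a general $B'$ permutes the
$d\geq 6$ roots of $g$, so it preserves every fibre. On a general fibre it
permutes the five points of $\sigma+B'$, so it is the identity.
\end{proof}

We recall the classical picture in this notation.

\begin{thm}[Horikawa \cite{Hor}]\label{thm: Horikawa}
For $k\geq5$, the points of $\gothH_{2k}$ are the standard surfaces with
canonical singularities, and type $(m)$ occurs exactly when
$m\leq\frac{k+4}2$. Every connected component of $\gothH_{2k}$ is irreducible
of dimension $7k+28$. For $k=4\ell$ there are two of them:
$\gothH^{\mathrm{II}}_{8\ell}$ consists of the surfaces of type $(2\ell+2)$,
and $\gothH^{\mathrm I}_{8\ell}$ of those of smaller type.
\end{thm}

Having canonical singularities is an open condition. Hence $\HI_{8\ell}$ and
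$\HII_{8\ell}$ are irreducible components of $\bar\gothH_{8\ell}$, and
$\Hbar{m}_{2k}\cap\gothH_{2k}$ is dense in $\Hbar{m}_{2k}$ for
$m\leq\frac{k+4}2$. In particular
\begin{equation}\label{eq: inclusions}
 \Hbar{0}_{8\ell}\subset\HI_{8\ell}\qquad\text{and}\qquad
 \Hbar{2\ell+2}_{8\ell}\subset\HII_{8\ell}.
\end{equation}

\section{Connecting the two classical components}

\subsection{A family of scrolls}\label{sect: scrolls}
We recall the construction used in \cite{CP,RR}. Let $p,q$ be coprime forms in
$t_0,t_1$ with $\deg p+\deg q=m$. In the $\IP^2$-bundle over $\IP^1$ with
weights
\[ \begin{pmatrix} t_0&t_1&u&v&y\\ 1&1&-\deg q&-\deg p&0\\ 0&0&1&1&1
   \end{pmatrix} \]
consider the surfaces
\[ W_\lambda=\{qu-pv=\lambda y\},\qquad\lambda\in\IC. \]
They form a smooth family of $\IP^1$-bundles, because $p$ and $q$ have no
common zero. The substitution $(u,v)=(px,qx)$ identifies $W_0$ with $\IF_m$.
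For $\lambda\neq0$, eliminating $y$ identifies $W_\lambda$ with $\IF_{m'}$,
where $m'=|\deg p-\deg q|$.

A polynomial $\Phi(t_0,t_1,u,v,y)$ of bidegree $(d-2m,6)$ defines a flat
family of double covers $X_\lambda=\{z^2=\Phi\}$ of the $W_\lambda$. The fibre
$X_0$ is given by \eqref{eq: standard} with $F=\Phi(t_0,t_1,px,qx,y)$. If
$X_0$ is stable, then so is $X_\lambda$ for small $\lambda\neq 0$, and it is a
standard surface of type $(m')$.

\subsection{Deforming the semi-smooth surfaces}
Let $k=4\ell$ with $\ell>1$, and put
\[ r=\ell+1,\qquad m=d=2r,\qquad \gothD=\gothD^{(2r)}. \]
In \eqref{eq: standard} we then have $\deg g_i=(2i-2)r$.

\begin{prop}\label{prop: connection}
The locus $\gothD$ is a divisor in both $\HI_{8\ell}$ and $\HII_{8\ell}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem: dimension} we have $\dim\gothD=7k+27$, and
$\gothD\subset\HII_{8\ell}$ by \eqref{eq: inclusions}. It remains to deform a
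surface $X$ in $\gothD$ into $\HI_{8\ell}$.

Choose any factorisation $g=pq$ with $p,q\in R_r$. The factors are coprime,
since $g$ has distinct roots. So for $n\geq r$ the map
\[ R_n\oplus R_n\to R_{n+r},\qquad (A,B)\mapsto Ap+Bq \]
has kernel $(q,-p)R_{n-r}$. Its rank is $2(n+1)-(n-r+1)=n+r+1$, so it is onto.
Iterating, we get $R_{n+ir}=\sum_{j=0}^i R_n\,p^jq^{i-j}$. For $i\geq3$ we may
take $n=(i-2)r$, and find a form $G_i(u,v)$ of degree $i$ with coefficients in
$R_{(i-2)r}$ such that $G_i(p,q)=g_i$. The family
\begin{equation}\label{eq: family}
 X_\lambda\colon\qquad qu-pv=\lambda y,\qquad
 z^2=uv\,y^4+\sum_{i=3}^6G_i(u,v)\,y^{6-i}
\end{equation}
has $X_0=X$. For small $\lambda\neq0$ the surface $X_\lambda$ is standard of
type $(0)$, so it lies in $\HI_{8\ell}$ by \eqref{eq: inclusions}.
\end{proof}

\section{Infinitesimal deformations at the pinch points}

\subsection{A local invariant}
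Let $X$ be a surface in $\gothD^{(m)}$, for any $k$ and any $m\geq1$. We may
assume that $t_1$ does not divide $g$, and we work in the chart $t_1=y=1$ with
coordinates $t=t_0$, $x$, $z$. Let $Z\subset\IC$ be the set of the $d$ roots
of $g$. The pinch points are $P_a=(a,0,0)$ for $a\in Z$.

Near $P_a$, a first-order deformation of $X$ can be written as
\[ z^2=F+\varepsilon\varphi(t,x,z),\qquad\varepsilon^2=0. \]
As for every hypersurface germ, the class of $\varphi$ modulo the Tjurina
ideal $(z,F,\partial_tF,\partial_xF)$ is well defined and depends linearly on
the deformation \cite[Section~II.1.4]{GLS}. Since $F=x^2F'$ vanishes to order
three at $P_a$, this ideal lies in $(z)+\mathfrak m_{P_a}^2$. We therefore
have a linear map
\[ s\colon T^1_X\to\IC^Z,\qquad s_a=\partial_x\varphi(P_a). \]

\begin{lem}\label{lem: invariant}
For general $X$ in $\gothD^{(m)}$, the map $s$ factors through a linear map
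$\bar s\colon T_{[X]}\bar\gothH_{2k}\to\IC^Z$ which vanishes on
$T_{[X]}\gothD^{(m)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: dimension}, the germ of $\bar\gothH_{2k}$ at $[X]$ is
$\Def_X/\iota$. The involution replaces $\varphi(t,x,z)$ by $\varphi(t,x,-z)$,
so it fixes $s_a$. Take a function on $\Def_X$ with differential $s_a$ and
average it under $\iota$. This does not change the differential and gives a
function on $\Def_X/\iota$, whose differential we call $\bar s_a$.

By generic smoothness, every tangent vector to $\gothD^{(m)}$ at $[X]$ comes
from a variation of $F'$. For such a vector $\varphi$ is divisible by $x^2$,
so $s_a=0$.
\end{proof}

\subsection{Proof of Theorem A}
We return to $k=4\ell$ and $m=d=2r$, where $r=\ell+1\geq3$. Put
$N=\dim\HI_{8\ell}=\dim\gothD+1$.

\begin{prop}\label{prop: singular}
For general $X$ in $\gothD$ we have $\dim T_{[X]}\HI_{8\ell}\geq N+2\ell$.
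\end{prop}

\begin{proof}
We evaluate $s$ on the family \eqref{eq: family}. Near a root of $p$, the
function $x=v/q$ extends the coordinate $x$ to the family. Near a root of $q$
we use $x=u/p$ instead. The relation $qu-pv=\lambda$ gives
\begin{align*}
 (u,v)&=(px+\lambda/q,\ qx), & uv&=gx^2+\lambda x
   &&\text{near a root of $p$},\\
 (u,v)&=(px,\ qx-\lambda/p), & uv&=gx^2-\lambda x
   &&\text{near a root of $q$}.
\end{align*}
For $i\geq3$ the coefficient of $\lambda$ in $G_i(u,v)$ is divisible by
$x^{i-1}$, hence by $x^2$, and does not contribute to $s$. So the family
defines a vector in $T_{[X]}\HI_{8\ell}$ with
\begin{equation}\label{eq: signs}
 \bar s_a=\begin{cases} +1&\text{if $p(a)=0$,}\\ -1&\text{if $q(a)=0$.}
 \end{cases}
\end{equation}

Any $r$ of the $2r$ points of $Z$ can be taken as the roots of $p$. Exchanging
a root $a$ of $p$ with a root $b$ of $q$ changes the vector \eqref{eq: signs}
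by $2(e_b-e_a)$, where the $e_a$ are the standard basis of $\IC^Z$. Hence
$\bar s$ has rank at least $2r-1$ on $T_{[X]}\HI_{8\ell}$. By
Lemma~\ref{lem: invariant} it vanishes on the subspace $T_{[X]}\gothD$, so
\[ \dim T_{[X]}\HI_{8\ell}\geq(N-1)+(2r-1)=N+2\ell.\qedhere \]
\end{proof}

Thus $\HI_{8\ell}$ is singular at $[X]$. A normal crossing germ with a
component of dimension $N$ is a hypersurface in $\IC^{N+1}$, and
$N+1<N+2\ell$. So no space that has $\HI_{8\ell}$ as an irreducible component
is normal crossing at $[X]$. Together with
Proposition~\ref{prop: connection}, this proves Theorem~A.\qed

\begin{rem}\label{rem: branches}
The signs distinguish branches of $\HI_{8\ell}$. Indeed, $p$, $q$ and the
$G_i$ can be chosen to vary holomorphically with $F'$. So near a general
$[X]$ each factorisation gives a map of germs
$(\gothD,[X])\times(\IC,0)\to\HI_{8\ell}$. It is an immersion by
\eqref{eq: signs} and Lemma~\ref{lem: invariant}. Its image has dimension $N$,
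so it is a smooth branch, and $\bar s$ maps its tangent space onto the line
spanned by \eqref{eq: signs}. Hence at least $\frac12\binom{2r}{r}\geq10$
branches of $\HI_{8\ell}$ contain the germ of $\gothD$.

On the normalisation of $X$, the preimage of $\sigma$ is a hyperelliptic curve
of genus $\ell$ and self-intersection $-(4\ell+4)$, whose Weierstrass points
lie over the pinch points. Stevens \cite{Ste} showed that for $\ell\neq3$ a
cone of degree $4\ell+4$ over such a curve has $2^{2\ell+1}$ smoothing
components. They correspond to the splittings of the Weierstrass points into
two sets, and his proof also examines the classes they induce in $T^1$.
\end{rem}

\section{The non-classical components}\label{sect: non-classical}

In this section $k\geq5$ is again arbitrary.

\subsection{Connecting adjacent types}
The following is a variant of the examples in \cite[Section~4]{RR} that covers
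both parities of $k$ at once.

\begin{prop}\label{prop: adjacent}
For $m\geq2$, the locus $\Hbar{m}_{2k}$ meets the closure of
$\Hbar{m-2}_{2k}$.
\end{prop}

\begin{proof}
In Section~\ref{sect: scrolls} take $p=t_0$, $q=t_1^{m-1}$ and
$\Phi=hu^2(y^4+t_0^{4m-4}u^4+t_1^4v^4)$, with $h\in R_{d-2}$ general. Then
$m'=m-2$, and we only have to check that $X_0$ is slc. Its branch divisor $B$
has the equation
\[ h\,t_0^2\,x^2\bigl(y^4+(t_0^{4m}+t_1^{4m})x^4\bigr)=0. \]
The last factor defines a smooth curve, disjoint from $\sigma$ and transverse
to the fibres $\{ht_0=0\}$. So $B$ has normal crossing support and
multiplicities at most two. Thus $(\IF_m,\frac12B)$ is log canonical, which is
equivalent to $X_0$ being slc \cite{AP}.
\end{proof}

\subsection{Deformations over a disc and to first order}
The next statement is derived in \cite{RR} from the deformation theory of
maps; for smooth surfaces compare \cite{Hor,GGP}. We use the quadrics through
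the canonical image instead.

\begin{lem}\label{lem: components}
Let $X$ be standard of type $(m)$. Every irreducible component of
$\bar\gothH_{2k}$ through $[X]$ is the closure of some $\Hbar{m'}_{2k}$ with
$m'\leq m$.
\end{lem}

\begin{proof}
By curve selection in $\Def_X$, it suffices to show that the fibres of a
deformation $\pi\colon\mathcal X\to\Delta$ of $X$ over a sufficiently small
disc are standard of type at most $m$. Let $\omega$ be the relative canonical
bundle and let $W\subset\IP^{k+1}$ be the canonical image of $X$.

We have $H-L=K_W$, and $2H-L$ has degree $-1$ on $\Gamma$. So
\eqref{eq: pushforward} gives $H^0(nK_X)=H^0(W,nH)$ and $H^1(nK_X)=0$ for
$n=1,2$. For these $n$, therefore, $\pi_*\omega^n$ is a vector bundle with
central fibre $H^0(W,nH)$. In particular the canonical map extends to a finite
morphism $\mathcal X\to\IP^{k+1}\times\Delta$. Its image $\mathcal W$ is flat
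over $\Delta$.

The scroll $W$ is projectively normal and its ideal is generated by quadrics
\cite{EH}. By the first property,
$\Sym^2\pi_*\omega\to\pi_*\omega^2$ is a surjection of vector bundles, so
every quadric containing $W$ extends to a family of quadrics containing
$\mathcal W$. By the second, the central fibre of $\mathcal W$ is then equal
to $W$ as a scheme. Thus $\mathcal W$ is smooth over $\Delta$. As $\mathcal X$
is Cohen--Macaulay, the finite map $\mathcal X\to\mathcal W$ is flat, and so
it is a double cover.

A small deformation of $\IF_m$ is an $\IF_{m'}$ with $m'\leq m$, and the
ruling deforms with it. The branch curves keep degree six on the ruling, so
the fibres of $\pi$ are standard of type at most $m$.
\end{proof}

In particular, in Theorem~A no component other than $\HI_{8\ell}$ and
$\HII_{8\ell}$ passes through a point of $\gothD$.

\begin{lem}\label{lem: surjective}
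For every $X$ in $\gothD^{(m)}$, $m\geq 1$, the map $s\colon T^1_X\to\IC^Z$ is
surjective.
\end{lem}

\begin{proof}
Fix a root of $g$ and translate it to $t=0$. We set $t_1=1$ but keep $x,y$
homogeneous. The sextic $E=y\,\partial_xF|_{t=0}$ has constant coefficients,
and it is divisible by $x^2$ because $g(0)=0$. Consider the equations
\begin{align*}
 z^2&=F-\varepsilon E/t &&\text{over $\IP^1\setminus\{0\}$},\\
 z^2&=F+\varepsilon(y\,\partial_xF-E)/t &&\text{over $\IP^1\setminus\{\infty\}$}.
\end{align*}
The first is regular at $t=\infty$, since for $i\geq2$ the coefficient of
$x^iy^{6-i}$ may have a pole of order $d+(i-2)m\geq0$ there. The second is
regular at $t=0$ by the choice of $E$. On the overlap, the substitution
$x\mapsto x+\varepsilon y/t$ turns the first into the second. So they glue to
a first-order deformation of $X$. It has $s_0=2g'(0)\neq0$ by the second
equation, and $s_a=0$ for $a\neq0$ by the first.
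\end{proof}

\subsection{Proof of Theorem B}
The loci $\Hbar{m}_{2k}$ are irreducible and their union contains
$\gothH_{2k}$. By Proposition~\ref{prop: adjacent} they all lie in one
connected component of $\bar\gothH_{2k}$.

Now let $m>\frac{k+4}2$, that is, $m>d$. Then $g_0=g_1=0$ for degree reasons,
so $\gothD^{(m)}$ is dense in $\Hbar{m}_{2k}$. Lemma~\ref{lem: dimension}
gives
\[ \dim\Hbar{m}_{2k}=5k+4m+19\geq7k+29>\dim\gothH_{2k}. \]
A locus of type $m'<m$ has smaller dimension: this follows from the same
formula if $m'>\frac{k+4}2$, and otherwise the locus lies in the closure of
$\gothH_{2k}$. By Lemma~\ref{lem: components}, the closure of $\Hbar{m}_{2k}$
is therefore an irreducible component.

Near a general point $[X]$ of this component, the reduction of
$\bar\gothH_{2k}$ is $\gothD^{(m)}$. The map $\bar s$ vanishes on
$T_{[X]}\gothD^{(m)}$ by Lemma~\ref{lem: invariant}, but not on
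$T_{[X]}\bar\gothH_{2k}$ by Lemma~\ref{lem: surjective}. Hence
$\bar\gothH_{2k}$ is not reduced at $[X]$.\qed

\begin{rem}
The proof shows that the dimension of the tangent space exceeds that of the
component by at least $d=k-m+4$. The arXiv version of \cite{RR} states the
excess as $k-m+3$. This appears to be a harmless slip: the obstruction map
computed there has rank $m-d-1$ on a space of dimension $m-1$, so its kernel
also has dimension $d$.
\end{rem}

\end{document}
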